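# Optimality Conditions for Team MMSE Precoding: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note revisits the main theorem of Miretti, Björnson, and Gesbert on team minimum mean-square error (TMMSE) precoding. For fading with a finite fourth moment, that theorem claims that a unique optimal precoder exists, that it is stationary, and that no other precoder is stationary. We obtain the first two claims from one orthogonal projection in the ordinary $L^2$ space. The third claim is false as stated, so the theorem cannot be proved at full strength: we construct a network with three transmitters and finite fading moments of every order that has infinitely many stationary precoders. We then prove the third claim, using a single test function, whenever the fading has an exponential moment. This covers Gaussian fading with arbitrary side information, and the exponent cannot be lowered. The known closed-form precoders for cell-free massive MIMO remain optimal under the original hypothesis.

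## I. Introduction

Transmitters (TXs) that jointly serve a set of receivers (RXs) rarely hold the same channel state information at the transmitter (CSIT). Each TX must then choose its part of a precoder without knowing the other parts. Miretti, Björnson, and Gesbert [1] formulated this task as a quadratic team problem and reduced it to a linear system of conditional expectations, called the stationarity conditions. Their optimal precoders for cell-free massive MIMO rest on this reduction.

### A. Quadratic teams with unbounded fading

The Hilbert space treatment of quadratic teams goes back to Radner [2]. For a uniformly bounded and uniformly positive definite cost matrix, stationarity and optimality are equivalent [3, Theorem 2.6.6]. Gaussian fading violates boundedness, and the main result of [1], its Theorem 3, asserts the equivalence under a fourth moment condition on the channel. The statement recurs with the same moment condition in [4, Theorem 2] and [5, Proposition 5].

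### B. Summary of contributions and related works

The proof in [1] has three parts, which we treat as follows.

1. *Existence and uniqueness of the optimum.* The argument of [1] introduces a channel-weighted Hilbert space, places the centralized precoder in it by a trace estimate, and projects that precoder. We project a constant vector in the unweighted space $L^2$, which needs no estimate.
2. *Necessity of stationarity.* The argument of [1] uses person-by-person optimality, relaxes the integrability constraint, exchanges minimization and expectation, and then restores the constraint. We insert an indicator function into the orthogonality relation.
3. *Sufficiency of stationarity.* The argument of [1] conditions term by term on products that need not be integrable. We show that its conclusion can fail, and we give an elementary proof under an exponential moment.

The first two parts are proved under the original hypothesis. None of the three proofs uses a lemma of [1] or a theorem of team theory.

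Several ideas are borrowed. The use of a projection is Radner's [2]. Krainak, Speyer, and Marcus [6] identified termwise integrability as a sufficient condition for a stationary policy to be optimal, and cases (b) and (c) of Theorem 1 are instances of their criterion. Our test function adapts a device of Iwaniec and Sbordone for very weak solutions of elliptic equations [7]; see [8] for their treatment of unbounded coefficients. The counterexample uses the mechanism of the two-envelope paradox, surveyed in [9]. We are not aware of an earlier source for case (a) of Theorem 1 or for the counterexample.

### C. Outline and notation

Section II recalls the model, Section III states the results, and Section IV applies them to cell-free networks. The main proofs are collected in the Appendix. Results of [1] are numbered as in its arXiv version.

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $(\cdot)^{\mathsf H}$ for the Hermitian transpose. The $l$-th block of $\mathbf x\in\mathbb C^{LN}$ is $\mathbf x_l\in\mathbb C^N$, and $\mathbf e_k$ is the $k$-th standard basis vector. The space of square-integrable random vectors is $L^2$, with dimension given by the context. Random vectors that agree almost surely (a.s.) are identified.

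## II. System model and preliminaries

### A. Channel model and distributed precoding

There are $L$ TXs with $N$ antennas each and $K$ single-antenna RXs. The channel is a random matrix $\mathbf H=[\mathbf H_1,\dots,\mathbf H_L]$ with $\mathbf H_l\in\mathbb C^{K\times N}$, and TX $l$ observes a random variable $S_l$. The admissible precoders form the closed subspace
$$
\mathcal T:=\{\mathbf t\in L^2:\ \mathbf t_l \text{ is } \sigma(S_l)\text{-measurable for } l=1,\dots,L\}.
$$
The model of [1] also takes $N<K$ and independent channels for distinct TX-RX pairs. Theorem 1 needs neither assumption, and the counterexample satisfies both.

### B. Design criterion and stationarity

Fix $P>0$ and an RX $k$. As in [1], the RX weights are absorbed into $\mathbf H$, and the TMMSE problem is
$$
\underset{\mathbf t\in\mathcal T}{\text{minimize}}\quad \mathrm{MSE}(\mathbf t):=\mathsf E\big[\|\mathbf H\mathbf t-\mathbf e_k\|^2+P^{-1}\|\mathbf t\|^2\big].\tag{1}
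$$
Put $\mathbf Q:=\mathbf H^{\mathsf H}\mathbf H+P^{-1}\mathbf I$ and $\mathbf g:=\mathbf H^{\mathsf H}\mathbf e_k$. The hypothesis of [1, Theorem 3] is
$$
\mathsf E\big[\|\mathbf Q\|_{\mathrm F}^2\big]<\infty.\tag{2}
$$
Under (2), $\mathbf H$ and $\mathbf g$ are square-integrable and $\mathbf Q\mathbf t$ is integrable for every $\mathbf t\in\mathcal T$. The stationarity conditions are
$$
\mathsf E\big[(\mathbf Q\mathbf t-\mathbf g)_l\,\big|\,S_l\big]=\mathbf 0\quad\text{a.s.},\qquad l=1,\dots,L.\tag{3}
$$
In blocks, the left-hand side reads $\mathsf E[\mathbf Q_{l,l}|S_l]\mathbf t_l+\sum_{j\ne l}\mathsf E[\mathbf Q_{l,j}\mathbf t_j|S_l]-\mathsf E[\mathbf g_l|S_l]$, which is the form used in [1]. A precoder $\mathbf t\in\mathcal T$ is *stationary* if it solves (3) and has finite MSE.

The claim of [1, Theorem 3] is that, under (2), Problem (1) has a unique optimal solution and that this is the only stationary precoder.

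## III. Team MMSE precoding

### A. Optimality conditions

**Theorem 1.** *Assume (2). Then Problem (1) has a unique optimal solution $\mathbf t^\star$, and $\mathbf t^\star$ is stationary. Conversely, a solution $\mathbf t\in\mathcal T$ of (3) equals $\mathbf t^\star$ in each of the following cases:*

- *(a) $\mathsf E[\exp(\alpha\|\mathbf Q\|^{1/2})]<\infty$ for some $\alpha>0$;*
- *(b) $\mathbf Q\mathbf t\in L^2$, which holds in particular if $\mathbf t$ is bounded;*
- *(c) every element of $\mathcal T$ has finite MSE.*

*Proof.* See Appendix A. ∎

Since $\|\mathbf Q\|=\|\mathbf H\|^2+P^{-1}$, case (a) says that $\|\mathbf H\|$ has an exponential moment. It includes bounded fading and Gaussian fading with any mean and covariance. It places no restriction on the side information, and it does not require $\mathbf t$ to have finite MSE.

Case (c) is tacitly assumed in [1, Lemma 4], where $\mathcal T$ is treated as a subspace of $\{\mathbf t:\mathsf E[\mathbf t^{\mathsf H}\mathbf Q\mathbf t]<\infty\}$. It already fails when a single-antenna TX knows its own Rayleigh fading channel, because multiplication by the unbounded variable $\|\mathbf H_l\|$ does not preserve square-integrability. This is why Gaussian fading needs case (a).

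The suboptimality bound of [1, Lemma 1] relies on the same termwise conditioning as the sufficiency claim. Our test function recovers it in case (a).

**Corollary 1.** *Assume (a). Let $\mathbf t\in\mathcal T$, and let $\mathbf z_l$ be the left-hand side of (3). If $\mathbf z\in L^2$, then*
$$
\mathrm{MSE}(\mathbf t)-\mathrm{MSE}(\mathbf t^\star)\le\mathsf E[\mathbf z^{\mathsf H}\mathbf Q^{-1}\mathbf z]\le P\,\mathsf E[\|\mathbf z\|^2].
$$

*Proof.* See Appendix B. ∎

### B. Failure of sufficiency under moment conditions

The converse in Theorem 1 does not follow from (2) alone.

**Theorem 2.** *Let $L=3$, $N=1$, $K=2$, $P>0$, and $0<\theta<1$. There exist a channel with independent entries and side information $(S_1,S_2,S_3)$ such that:*

- *$\mathsf E[\exp(\|\mathbf H\|^\theta)]<\infty$, so that all moments are finite and (2) holds;*
- *each $\mathbf H_l$ is a function of $S_l$;*
- *for each $k$, Problem (1) has infinitely many stationary precoders.*

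*Proof.* See Appendix C. ∎

Thus the last claim of [1, Theorem 3] is false, and the power $1/2$ in (a) cannot be replaced by a smaller one. In the example, each TX knows its local fading state and one common bit. The cell-free Assumptions 1 and 2 of [1] therefore hold with zero estimation error, so adding them does not restore the claim.

## IV. Applications to cell-free massive MIMO

The explicit precoders of [1] need no exponential moment. Let $\hat{\mathbf H}_l$ be the local channel estimate, and define
$$
\boldsymbol\Sigma_l:=\mathsf E[(\mathbf H_l-\hat{\mathbf H}_l)^{\mathsf H}(\mathbf H_l-\hat{\mathbf H}_l)],\qquad
\mathbf M_l:=\hat{\mathbf H}_l^{\mathsf H}\hat{\mathbf H}_l+\boldsymbol\Sigma_l+P^{-1}\mathbf I,\qquad
\mathbf F_l:=\mathbf M_l^{-1}\hat{\mathbf H}_l^{\mathsf H}.
$$
The precoders of [1, Theorems 4 and 5], for no CSIT sharing and unidirectional CSIT sharing respectively, are
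$$
\mathbf t_l=\mathbf F_l\mathbf C_l\mathbf e_k,\qquad
\mathbf t_l=\mathbf F_l\mathbf V_l\bar{\mathbf V}_{l-1}\cdots\bar{\mathbf V}_1\mathbf e_k.
$$
Here $\mathbf V_l=(\mathbf I-\boldsymbol\Pi_l\hat{\mathbf H}_l\mathbf F_l)^{-1}(\mathbf I-\boldsymbol\Pi_l)$ and $\bar{\mathbf V}_l=\mathbf I-\hat{\mathbf H}_l\mathbf F_l\mathbf V_l$, while $\mathbf C_l$ and $\boldsymbol\Pi_l$ are deterministic. Direct computations in [1], unaffected by Theorem 2, show that these precoders solve (3) and that $\mathbf 0\preceq\boldsymbol\Pi_l\prec\mathbf I$.

**Corollary 2.** *Under (2) and Assumptions 1 and 2 of [1], each of these precoders is the unique optimal solution of (1) for its CSIT configuration.*

*Proof.* From $\hat{\mathbf H}_l^{\mathsf H}\hat{\mathbf H}_l\preceq\mathbf M_l$ we get $\mathbf F_l\mathbf F_l^{\mathsf H}\preceq\mathbf M_l^{-1}\preceq P\mathbf I$ and $\|\hat{\mathbf H}_l\mathbf F_l\|\le1$. Hence $\|\mathbf V_l\|\le(1-\|\boldsymbol\Pi_l\|)^{-1}$ and $\|\bar{\mathbf V}_l\|\le1+\|\mathbf V_l\|$. Both precoders are bounded, so case (b) of Theorem 1 applies. ∎

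## V. Concluding remarks

Existence, uniqueness, and stationarity of the TMMSE precoder all follow from one projection. Sufficiency of stationarity depends on the tails of the fading: it holds for every information structure under an exponential moment, and it can fail under a stretched exponential moment. Designs that assume Gaussian fading, or that produce a bounded solution of (3) under (2), are unaffected by the correction.

## Appendix: Collection of proofs

### A. Proof of Theorem 1

We use the projection theorem [10]: if $\mathcal G$ is a closed subspace of a Hilbert space, then every point $b$ has a unique nearest point in $\mathcal G$, and this is the only $a\in\mathcal G$ with $a-b\perp\mathcal G$.

**Existence and uniqueness.** The precoders with finite MSE form the subspace $\mathcal D:=\{\mathbf t\in\mathcal T:\mathbf H\mathbf t\in L^2\}$. Consider
$$
\mathcal G:=\{(\mathbf H\mathbf t,\ \mathbf t/\sqrt P):\mathbf t\in\mathcal D\}\subseteq L^2.
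$$
This subspace is closed. Indeed, if a sequence in $\mathcal G$ converges to $(\mathbf w,\mathbf t/\sqrt P)$, then $\mathbf t\in\mathcal T$, and an a.s. convergent subsequence gives $\mathbf w=\mathbf H\mathbf t$.

Now $\mathrm{MSE}(\mathbf t)$ is the squared distance from $(\mathbf H\mathbf t,\mathbf t/\sqrt P)$ to $(\mathbf e_k,\mathbf 0)$. So there is a unique minimizer $\mathbf t^\star$, and it is the only $\mathbf t\in\mathcal D$ satisfying
$$
\mathsf E[\mathbf s^{\mathsf H}(\mathbf Q\mathbf t-\mathbf g)]=0\qquad\text{for all }\mathbf s\in\mathcal D.\tag{4}
$$

**Necessity.** Bounded elements of $\mathcal T$ lie in $\mathcal D$. In (4), take $\mathbf s_l=1_A\mathbf a$ with $A\in\sigma(S_l)$ and $\mathbf a\in\mathbb C^N$, and set the other blocks to zero. By the definition of conditional expectation, $\mathbf t^\star$ solves (3).

**Sufficiency.** Let $\mathbf x$ be integrable with $\mathsf E[\mathbf x_l|S_l]=\mathbf 0$ for all $l$, and let $\mathbf s\in\mathcal T$. Then
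$$
\mathsf E[\mathbf s^{\mathsf H}\mathbf x]=0\quad\text{provided that each }\mathbf s_l^{\mathsf H}\mathbf x_l\text{ is integrable},\tag{5}
$$
as one sees by letting $n\to\infty$ in $\mathsf E[1_{\{\|\mathbf s_l\|\le n\}}\mathbf s_l^{\mathsf H}\mathbf x_l]=0$.

*Case (a).* The difference $\mathbf d:=\mathbf t-\mathbf t^\star$ satisfies $\mathsf E[(\mathbf Q\mathbf d)_l|S_l]=\mathbf 0$. For $0<\varepsilon<1$, define $\mathbf s\in\mathcal T$ by
$$
\mathbf s_l:=\|\mathbf d_l\|^{-\varepsilon}\mathbf d_l,
$$
with $\mathbf s_l:=\mathbf 0$ where $\mathbf d_l=\mathbf 0$.

By (a), the variable $Y:=\max\{\|\mathbf d\|,\exp(\tfrac\alpha2\|\mathbf Q\|^{1/2})\}\ge1$ is square-integrable. The inequality $\ln x\le\sqrt x$ gives $\tfrac{\alpha\varepsilon}{2}\|\mathbf Q\|^{1/2}\le\ln (Y^\varepsilon)\le Y^{\varepsilon/2}$. Hence
$$
\|\mathbf d\|^{2-\varepsilon}\le Y^2,\qquad \varepsilon^2\|\mathbf Q\|\,\|\mathbf d\|^{2-\varepsilon}\le 4Y^2/\alpha^2.\tag{6}
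$$
In particular, $|\mathbf s_l^{\mathsf H}(\mathbf Q\mathbf d)_l|\le\|\mathbf Q\|\|\mathbf d\|^{2-\varepsilon}$ is integrable, and (5) yields $\mathsf E[\mathbf s^{\mathsf H}\mathbf Q\mathbf d]=0$.

Put $\mathbf v:=\|\mathbf d\|^\varepsilon\mathbf s$. By the weighted inequality of arithmetic and geometric means,
$$
\|\mathbf v_l-\mathbf d_l\|=\|\mathbf d\|^\varepsilon\|\mathbf d_l\|^{1-\varepsilon}-\|\mathbf d_l\|\le\varepsilon\|\mathbf d\|.
$$
Thus $(\mathbf v-\mathbf d)^{\mathsf H}\mathbf Q(\mathbf v-\mathbf d)\le L\varepsilon^2\|\mathbf Q\|\|\mathbf d\|^2$. Expanding and dividing by $\|\mathbf d\|^\varepsilon$ gives
$$
\frac{\|\mathbf d\|^{2-\varepsilon}}{P}\le\frac{\mathbf d^{\mathsf H}\mathbf Q\mathbf d+\mathbf v^{\mathsf H}\mathbf Q\mathbf v}{\|\mathbf d\|^{\varepsilon}}\le2\Re(\mathbf s^{\mathsf H}\mathbf Q\mathbf d)+L\varepsilon^2\|\mathbf Q\|\,\|\mathbf d\|^{2-\varepsilon},\tag{7}
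$$
where all terms are read as zero on $\{\mathbf d=\mathbf 0\}$. Taking expectations,
$$
\mathsf E[\|\mathbf d\|^{2-\varepsilon}]\le PL\,\mathsf E[\varepsilon^2\|\mathbf Q\|\,\|\mathbf d\|^{2-\varepsilon}].
$$
Let $\varepsilon\to0$. By (6) and dominated convergence, $\mathsf E[\|\mathbf d\|^2]\le0$. Hence $\mathbf t=\mathbf t^\star$.

*Cases (b) and (c).* Let $\mathbf x:=\mathbf Q\mathbf t-\mathbf g$ and $\mathbf s\in\mathcal D$. In case (b), $\mathbf x\in L^2$, and $\mathbf t\in\mathcal D$ because $\|\mathbf H\mathbf t\|^2\le\mathbf t^{\mathsf H}\mathbf Q\mathbf t$. In case (c), $\mathcal D=\mathcal T$, so every factor in
$$
\mathbf s_l^{\mathsf H}\mathbf x_l=(\mathbf H_l\mathbf s_l)^{\mathsf H}(\mathbf H\mathbf t-\mathbf e_k)+P^{-1}\mathbf s_l^{\mathsf H}\mathbf t_l
$$
is in $L^2$. In both cases (5) gives (4), and so $\mathbf t=\mathbf t^\star$. ∎

### B. Proof of Corollary 1

Define $\mathbf d$, $\mathbf s$, and $\mathbf v$ as in case (a). The pointwise bounds (6) and (7) still hold, and (5) applied to $\mathbf x=\mathbf Q\mathbf d-\mathbf z$ gives $\mathsf E[\mathbf s^{\mathsf H}\mathbf Q\mathbf d]=\mathsf E[\mathbf s^{\mathsf H}\mathbf z]$.

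Take expectations in the second inequality of (7) and let $\varepsilon\to0$. Both $\mathbf s$ and $\mathbf v$ tend to $\mathbf d$ pointwise, and $\|\mathbf s_l\|\le1+\|\mathbf d_l\|$. Fatou's lemma on the left and dominated convergence on the right give
$$
2\,\mathsf E[\mathbf d^{\mathsf H}\mathbf Q\mathbf d]\le2\Re\,\mathsf E[\mathbf d^{\mathsf H}\mathbf z]<\infty.
$$
Since $2\Re(\mathbf d^{\mathsf H}\mathbf z)\le\mathbf d^{\mathsf H}\mathbf Q\mathbf d+\mathbf z^{\mathsf H}\mathbf Q^{-1}\mathbf z$, it follows that $\mathsf E[\mathbf d^{\mathsf H}\mathbf Q\mathbf d]\le\mathsf E[\mathbf z^{\mathsf H}\mathbf Q^{-1}\mathbf z]$. Moreover $\mathbf d\in\mathcal D$, so (4) for $\mathbf t^\star$ gives $\mathrm{MSE}(\mathbf t)-\mathrm{MSE}(\mathbf t^\star)=\mathsf E[\mathbf d^{\mathsf H}\mathbf Q\mathbf d]$. The last bound follows from $\mathbf Q^{-1}\preceq P\mathbf I$. ∎

### C. Proof of Theorem 2

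It suffices to construct the network together with a nonzero $\mathbf d\in\mathcal D$ such that
$$
\mathsf E[(\mathbf Q\mathbf d)_l|S_l]=0,\qquad l=1,2,3.\tag{8}
$$
Then $\mathbf t^\star+\lambda\mathbf d$ is stationary for every $\lambda\in\mathbb C$.

**Construction.** Fix $\beta\in(1,1/\theta)$. For $n\ge1$, let $\pi_n:=C(4^{-n}n^\beta)^{1/3}$, with $C$ chosen so that $\sum_n\pi_n=1$. With $p_0=\gamma_0=0$, define for $n\geq 1$
$$
p_n:=\pi_n^2\pi_{n+1},\qquad q_n:=2p_n+p_{n-1},\qquad \gamma_n:=\sum_{j=1}^nj^{-\beta},
$$
$$
y_n:=1+\sum_{j=1}^{n-1}\frac{\gamma_j}{4^jp_j},\qquad u_n:=(-2)^ny_n,\qquad h_n:=\Big(\frac{4^{n-1}q_n\,n^\beta y_n}{P}\Big)^{1/2}.
$$
The number $4^np_n$ lies between two positive constant multiples of $n^\beta$. Since $\beta>1$, the sequences $\gamma_n$ and $y_n$ are bounded, and $h_n=O(n^\beta)$.

Let $I_1,I_2,I_3$ be independent with law $(\pi_n)$. Let $A_n$ be the event that $(I_1,I_2,I_3)$ is one of the three rearrangements of $(n,n,n+1)$, each of which has probability $p_n$. Let $B$ be the indicator of the disjoint union $\bigcup_nA_n$. Set
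$$
\mathbf H_l:=h_{I_l}\mathbf e_1\in\mathbb C^{2},\qquad S_l:=(I_l,B),\qquad d_l:=B\,u_{I_l}/h_{I_l}.
$$
The entries of $\mathbf H$ are independent, both $\mathbf H_l$ and $d_l$ are functions of $S_l$, and $\mathbf d\ne\mathbf 0$. Since $\beta\theta<1$,
$$
\mathsf E[\exp(\|\mathbf H\|^\theta)]\le\Big(\sum_n\pi_n\exp(h_n^\theta)\Big)^3<\infty.
$$

We have $\mathbf H\mathbf d=R\,\mathbf e_1$, where $R=0$ on $\{B=0\}$ and $R=r_n:=2u_n+u_{n+1}$ on $A_n$. Put $r_0:=0$. For $n\ge1$, the definitions give $r_n=(-2)^{n+1}(y_{n+1}-y_n)$ and
$$
p_nr_n=(-2)^{1-n}\gamma_n,\qquad \frac{q_nu_n}{Ph_n^2}=(-2)^{2-n}n^{-\beta}.\tag{9}
$$
The first identity also holds for $n=0$.

**Finite power and finite MSE.** The event $\{S_l=(n,1)\}$ consists of two triples from $A_n$ and, if $n\ge2$, one triple from $A_{n-1}$. Its probability is therefore $q_n$. By (9),
$$
\mathsf E[d_l^2]=\sum_n\frac{q_nu_n^2}{h_n^2}=4P\sum_n\frac{y_n}{n^\beta}<\infty,\qquad
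\mathsf E[R^2]=3\sum_np_nr_n^2=12\sum_n\frac{\gamma_n^2}{4^np_n}<\infty.
$$
Hence $\mathbf d\in\mathcal D$.

**Stationarity.** We have $(\mathbf Q\mathbf d)_l=h_{I_l}R+d_l/P$, which vanishes on $\{B=0\}$. For the remaining values of $S_l$, (9) gives
$$
\begin{aligned}
\frac{q_n}{h_n}\,\mathsf E[(\mathbf Q\mathbf d)_l\mid S_l=(n,1)]
&=2p_nr_n+p_{n-1}r_{n-1}+\frac{q_nu_n}{Ph_n^2}\\
&=(-2)^{2-n}\big(-\gamma_n+\gamma_{n-1}+n^{-\beta}\big)=0.
\end{aligned}
$$
This proves (8). ∎

**Remark.** The example locates the gap in [1, Lemma 5]. Each product $d_l(\mathbf Q\mathbf d)_l$ has mean zero given any value of $S_l$, yet the three products add up to $\mathbf d^{\mathsf H}\mathbf Q\mathbf d$, whose mean is finite and positive. The law of total expectation does not apply to them separately, because
$$
\mathsf E[|d_lh_{I_l}R|]\ge\sum_n2p_n|u_nr_n|=4\sum_ny_n\gamma_n=\infty.
$$
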